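\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Testing Sparsity without Gaussian Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman, Bhattacharyya and Ghoshal gave two testers that use a short linear sketch to test sparsity with respect to a $d\times m$ design matrix. In one the matrix is known. In the other it is an unknown restricted isometry. We give short proofs of both guarantees.

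Their main theorem concerns the unknown design and is proved through gaussian width. We show that a single fixed design matrix yields the decomposition required by that theorem for all inputs of norm at most $2$, so it is enough to test norms. This also lowers the query complexity for $p$ vectors from $O(\eps^{-2}\log p)$ to $O(\log p)$ and removes one of the two error terms.

The original proof tacitly assumes that $d\le m$ and that $d$ is large enough for a random matrix to be a restricted isometry. We prove the full theorem under these assumptions, extend it to every $d\le m$ at the cost of at most a factor $3$ in the isometry constant, and show that it is false if $d$ is unrestricted.
\end{abstract}

\section{Introduction}

A \emph{property tester} must tell inputs that have a property from inputs that are far from having it, while seeing little of the input. Barman, Bhattacharyya and Ghoshal \cite{BBG} studied such testers for real vectors and matrices. In their model the tester draws a random matrix $\Phi\in\R^{q\times d}$, independently of the input $Y\in\R^{d\times p}$, and must decide from the sketch $\Phi Y$. The number $q$ is the \emph{query complexity}. The property they consider is sparsity with respect to a design matrix $A\in\R^{d\times m}$, in two settings.
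\begin{enumerate}
\item[(a)] \emph{Known design.} The matrix $A$ is given. One asks whether a vector $y$ equals $Ax$ for a $k$-sparse unit vector $x$.
\item[(b)] \emph{Unknown design.} One asks whether some restricted isometry $A$ represents all the columns $y_1,\dots,y_p$ of $Y$ in this way.
\end{enumerate}
The theorem for setting (b) is the main result of \cite{BBG}, and most of the analysis there is devoted to it. Our aim is to prove it simply. The proof is in Sections \ref{sec:unknown} and \ref{sec:universal}. Section \ref{sec:known}, which is independent of them, gives a short proof for setting (a).

\subsection{Our Results}

Write $\Sp_k^m$ for the set of unit vectors in $\R^m$ with at most $k$ nonzero coordinates. A matrix $A$ is \emph{$(\eps,k)$-RIP} if $1-\eps\le\|Ax\|\le1+\eps$ for all $x\in\Sp_k^m$. It is \emph{normalized} if its columns are unit vectors.

\begin{theorem}[Known Design Matrix]\label{thm:known}
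Let $\eps,\delta\in(0,1)$, let $k$ be a positive integer, and let $A\in\R^{d\times m}$ be normalized. Some tester with query complexity $O(k\eps^{-2}\log(m/\delta))$ satisfies the following for all $y\in\R^d$.
\begin{itemize}
\item \textbf{Completeness:} It always accepts if $y=Ax$ with $x\in\Sp_k^m$.
\item \textbf{Soundness:} It rejects with probability at least $1-\delta$ if $\|Ax-y\|>\eps$ for all $K$-sparse $x$, where $K=\lceil4k/\eps^2\rceil$.
\end{itemize}
The tester solves one linear program, which for fixed $\delta$ takes time $\mathrm{poly}(m,k,1/\eps)$.
\end{theorem}

\begin{theorem}[Unknown Design Matrix]\label{thm:unknown}
Let $\eps,\delta\in(0,1)$, and let $d,k,m,p$ be positive integers with $(k/m)^{1/8}<\eps<1/100$ and $d\le m$. Put $\eps'=\eps$ if at least one of the following holds, and $\eps'=3\eps$ otherwise:
\begin{itemize}
\item[\rm(H1)] $d\ge d_0:=256\,\eps^{-2}k\ln(m/k)$;
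\item[\rm(H2)] some normalized $d\times m$ matrix is $(\eps-\eps^2,k)$-RIP;
\item[\rm(H3)] no $d\times m$ matrix is $(\eps,k)$-RIP.
\end{itemize}
Some tester with query complexity $O(\log(p/\delta))$ satisfies the following for all $Y\in\R^{d\times p}$.
\begin{itemize}
\item \textbf{Completeness:} It accepts with probability at least $1-\delta$ if $Y=AX$, where $A\in\R^{d\times m}$ is $(\eps,k)$-RIP and the columns of $X$ lie in $\Sp_k^m$.
\item \textbf{Soundness:} It rejects with probability at least $1-\delta$ unless $Y=A(X+Z)$, where
\begin{enumerate}
\item $A\in\R^{d\times m}$ is normalized and $(\eps',k)$-RIP;
\item each column of $X\in\R^{m\times p}$ has at most $6k/\eps^4$ nonzero entries;
\item each entry of $Z\in\R^{m\times p}$ has absolute value at most $\eps^2$.
\end{enumerate}
\end{itemize}
\end{theorem}

When $\eps'=\eps$, this is stronger than the theorem of \cite{BBG}. That theorem uses $O(\eps^{-2}\log(p/\delta))$ queries, assumes $k\ge10\log(1/\eps)$, and obtains only $Y=A(X+Z)+W$ with the columns of $W$ of norm $O(\eps^{1/4})$.

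\begin{remark}[Range of the dimension $d$]
The statement in \cite{BBG} puts no condition on $d$, and in that generality it is false. Appendix \ref{app:false} gives parameters with $d>m$ for which no such tester exists. The proof in \cite{BBG} uses two conditions without stating them. It pads a $d\times d$ matrix with $m-d$ columns, which needs $d\le m$. It also takes a gaussian matrix with $d$ rows to be $(\eps,k)$-RIP, for which (H1) is the standard condition, up to the constant.
\end{remark}

\begin{remark}[The remaining parameters]\label{rem:border}
For $d\le m$, only two kinds of parameters can escape (H1)--(H3). In the first, some matrix is $(\eps,k)$-RIP but no normalized matrix is. If this happens and $\delta<1/2$, then $\eps'=\eps$ is impossible, since soundness would force the tester to reject every input. In the second, the best RIP constant of a normalized matrix lies in $(\eps-\eps^2,\eps]$. In this borderline case Theorem \ref{thm:universal} gives $\eps'=\eps+\eps^2$, and we do not prove the statement with $\eps'=\eps$.
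\end{remark}

\subsection{Related Work}

\paragraph{Testing Sparsity.}
We know of no proof of the unknown design theorem other than that of \cite{BBG}, whose arXiv version we follow. The tester there checks the norms of the columns and then estimates their gaussian width. Completeness rests on Slepian's lemma. For large $d$, soundness comes from rotating a set of small width into a small cube, and the design matrix is that rotation padded with random columns. Our matrix for large $d$ has the same shape, with no rotation. For small $d$, soundness comes from a covering theorem for random projections of sparse vectors, proved with Gordon's theorem, a lower bound on the projected width and amplification over independent blocks. We neither use nor reprove these geometric results.

\paragraph{Compressive Sensing and Frames.}
Laska, Davenport and Baraniuk \cite{LDB} showed that the identity matrix with random columns appended is RIP; see also \cite{DLBB}. Section \ref{sec:large} repeats their argument, which follows \cite{BDDW}, with random signs so that the columns are unit vectors. Section \ref{sec:small} uses the frame potential of Benedetto and Fickus \cite{BF} and Welch's lower bound on it \cite{Wel}. What it establishes is a variant of the quotient property \cite{Woj}, through the usual dual formulation. We have not seen the column exchange of that section used for this purpose.

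\paragraph{Random Projections and Convex Hulls.}
The tester in Section \ref{sec:known} is the convex hull test of \cite{BBG}. So is the use of the approximate Carath\'eodory theorem, whose proof is Maurey's \cite{Pis}. In place of their cover of the hull, we use the fact that random projections preserve margins \cite{AV,BBV}. Vu, Poirion and Liberti \cite{VPL} also studied convex hull membership under random projection.

\subsection{Discussion}

A vector of norm at most $2$ has at most $4/\eps^4$ coordinates larger than $\eps^2$ in absolute value. These coordinates can go into $X$ and the others into $Z$. Hence any normalized RIP matrix that has the standard basis among its columns decomposes \emph{every} $Y$ with columns of norm at most $2$. Under (H1) such a matrix is easy to find, and this is the whole proof. For smaller $d$ we start from an arbitrary RIP matrix and exchange columns until no direction is poorly represented.

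The proof therefore exposes a limitation of the soundness condition in \cite{BBG}: all bounded inputs admit the decomposition, whether or not they have sparse structure. In the range of Theorem \ref{thm:unknown}, whenever RIP matrices exist, the norm check alone makes the tester of \cite{BBG} sound.

\subsection{Future Work}

\noindent\textbf{Stronger soundness}: It is asked in \cite{BBG} whether a tester can certify $Y=AX+W$ with $O(k)$-sparse columns in $X$ and columns of norm $O(\eps)$ in $W$. Our argument depends on the term $Z$ and does not address this.

\medskip
\noindent\textbf{The borderline constant}: Can the loss of $\eps^2$ in Remark \ref{rem:border} be avoided?

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $a_j$ for the $j$th column of $A$. A \emph{random sign matrix} with $n$ rows has independent entries, each uniform on $\{\pm1/\sqrt n\}$. The proofs of both theorems use three standard facts.

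\begin{lemma}[Johnson--Lindenstrauss bound \cite{Ach}]\label{lem:jl}
If $\Phi$ is a random sign matrix with $n$ rows, $x$ is a fixed vector and $0<s\le1/2$, then
\[
\Pr\Big[\,\big|\|\Phi x\|^2-\|x\|^2\big|>s\|x\|^2\Big]\le2e^{-ns^2/8}.
\]
\end{lemma}

\begin{lemma}[Hoeffding's inequality \cite{Hoe}]\label{lem:hoeffding}
If $\sigma_i$ are independent uniform signs, $\sum_ic_i^2\le1/n$ and $s>0$, then $\Pr[\,|\sum_ic_i\sigma_i|>s]\le2e^{-ns^2/2}$.
\end{lemma}

\begin{lemma}[{Nets \cite[Lemmas 5.2 and 5.4]{Ver}}]\label{lem:net}
There is a set $N$ of at most $9^k$ unit vectors in $\R^k$ such that $\|H\|\le2\max_{x\in N}|x^\top Hx|$ for every symmetric $H\in\R^{k\times k}$.
\end{lemma}

\section{Analysis for a Known Design}\label{sec:known}

We prove Theorem \ref{thm:known}. Let $V=\{\pm\sqrt k\,a_j:j\in[m]\}$.

\begin{algorithm}[ht]
Draw a random sign matrix $\Phi$ with $q=\lceil200k\eps^{-2}\ln(8m/\delta)\rceil$ rows\;
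Accept if and only if $\Phi y\in\conv(\Phi V)$\;
\caption{HullTest}
\end{algorithm}

The set $\Phi V$ does not depend on the input. Line 2 is a linear program with $2m$ variables and $q+1$ equations, which gives the running time.

\subsection{Completeness}

If $x\in\Sp_k^m$, then $\|x\|_1\le\sqrt k$. So $Ax\in\conv(V)$, and $\Phi Ax\in\conv(\Phi V)$ for every $\Phi$.

\subsection{Soundness}

Let $c$ be the point of $\conv(V)$ nearest to $y$, and let $\rho=\|y-c\|$. Write $c$ as the mean of a random element of $V$. The average of $K$ independent copies has expected squared distance at most $k/K\le\eps^2/4$ from $c$. Thus $\|Ax-c\|\le\eps/2$ for some $K$-sparse $x$, and the soundness hypothesis gives $\rho>\eps/2$.

Consider the unit vectors $u=(y-c)/\rho$ and $h_v=(y-v)/\|y-v\|$ for $v\in V$. Since $c$ is the nearest point, $\ip{u}{y-v}\ge\rho$. Also $\|y-v\|\le\rho+2\sqrt k$. Therefore
\[
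\ip{u}{h_v}\ge\frac{\rho}{\rho+2\sqrt k}>\frac{\eps}{5\sqrt k}=:s .
\]
By Lemma \ref{lem:jl}, with probability at least $1-\delta$ the matrix $\Phi$ preserves the squared norms of the at most $4m$ vectors $u\pm h_v$ within a factor $1\pm s$. In that event, for all $v\in V$,
\[
\ip{\Phi u}{\Phi h_v}=\tfrac14\big(\|\Phi(u+h_v)\|^2-\|\Phi(u-h_v)\|^2\big)\ge\ip{u}{h_v}-s>0 .
\]
So $\Phi u$ strictly separates $\Phi y$ from $\Phi V$, and the tester rejects. \qed

\section{Analysis for an Unknown Design}\label{sec:unknown}

We prove Theorem \ref{thm:unknown}. Under (H3) completeness is vacuous, and the tester that always rejects will do. So assume that some $d\times m$ matrix is $(\eps,k)$-RIP.

\begin{algorithm}[ht]
Draw a random sign matrix $\Phi$ with $q=\lceil32\ln(2p/\delta)\rceil$ rows\;
Accept if and only if $\|\Phi y_i\|^2\le2$ for all $i\in[p]$\;
\caption{NormTest}
\end{algorithm}

By Lemma \ref{lem:jl} with $s=1/2$ and a union bound, with probability at least $1-\delta$,
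\begin{equation}\label{eq:norms}
\tfrac12\|y_i\|^2\le\|\Phi y_i\|^2\le\tfrac32\|y_i\|^2\qquad\text{for all }i\in[p].
\end{equation}

\subsection{Completeness}

By RIP, $\|y_i\|\le1+\eps$ for all $i$. Since $\frac32(1+\eps)^2<2$, the tester accepts whenever \eqref{eq:norms} holds.

\subsection{Soundness}

If some $\|y_i\|>2$, the tester rejects whenever \eqref{eq:norms} holds. It remains to decompose every $Y$ whose columns have norm at most $2$. Call a coordinate \emph{large} if its absolute value exceeds $\eps^2$.

\begin{definition}
A matrix $A\in\R^{d\times m}$ is \emph{universal} if it is normalized and every $y\in\R^d$ with $\|y\|\le2$ equals $Av$ for some $v$ with at most $6k/\eps^4$ large coordinates.
\end{definition}

\begin{theorem}\label{thm:universal}
Let $(k/m)^{1/8}<\eps<1/100$ and $d\le m$.
\begin{itemize}
\item[\rm(i)] If $d\ge d_0$, there is a universal $(\eps,k)$-RIP matrix.
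\item[\rm(ii)] If $d<d_0$ and some normalized $d\times m$ matrix is $(\eta,k)$-RIP with $\eta\le1/4$, there is a universal $(\eta+\eps^2,k)$-RIP matrix.
\end{itemize}
\end{theorem}

This supplies a universal $(\eps',k)$-RIP matrix $A$. Under (H1), use (i). If (H1) fails and (H2) holds, use (ii) with $\eta=\eps-\eps^2$. If both fail, take any $(\eps,k)$-RIP matrix. Its column norms lie in $[1-\eps,1+\eps]$, so normalizing the columns gives an $(\eta,k)$-RIP matrix with $\eta=2\eps/(1-\eps)$. Now use (ii), noting that $\eta+\eps^2\le3\eps$.

Write $y_i=Av_i$ as in the definition. Let $x_i$ agree with $v_i$ on its large coordinates and vanish elsewhere, and let $z_i=v_i-x_i$. The matrices with these columns satisfy $Y=A(X+Z)$ and conditions 1--3. \qed

\section{Proof of Theorem \ref{thm:universal}}\label{sec:universal}

Put $r=m/k$, so that $r>\eps^{-8}>10^{16}$.

\subsection{Case (i): large dimension}\label{sec:large}

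Let $A=[\,I_d\ \ B\,]$, where $B$ is a $d\times(m-d)$ random sign matrix. This matrix is always universal: it is normalized, $y=A\binom y0$, and a vector of norm at most $2$ has at most $4/\eps^4$ large coordinates. We show that it is RIP with positive probability.

For a fixed unit vector $x=(x',x'')\in\R^d\times\R^{m-d}$,
\[
\|Ax\|^2-1=\big(\|Bx''\|^2-\|x''\|^2\big)+2\ip{x'}{Bx''}.
\]
The last term is a sum of independent signs whose squared coefficients add up to $4\|x'\|^2\|x''\|^2/d\le1/d$. By Lemmas \ref{lem:jl} and \ref{lem:hoeffding} with $s=\eps/4$, we have $|\|Ax\|^2-1|\le\eps/2$ except with probability $4e^{-d\eps^2/128}\le4r^{-2k}$.

Apply this to a copy of the net of Lemma \ref{lem:net} on each of the $\binom mk\le(er)^k$ supports of size $k$. The total failure probability is at most $4(9e/r)^k<1$. So for some $B$, every $k\times k$ principal submatrix of $A^\top A-I$ has norm at most $\eps$. This $A$ is $(\eps,k)$-RIP. \qed

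\subsection{Case (ii): small dimension}\label{sec:small}

Here $d/m<256\,r^{-3/4}\ln r<1/2$. Let $B$ be the given normalized $(\eta,k)$-RIP matrix, and let $\mu=\eps^2/k$. Call a normalized $d\times m$ matrix $A$ \emph{admissible} if, for each $j$,
\[
a_j=b_j\qquad\text{or}\qquad|\ip{a_i}{a_j}|\le\mu\ \text{ for all }i\ne j .
\]
The admissible matrices form a compact set that contains $B$. Choose one, $A$, that minimizes the potential $F=\sum_j\sum_{i\ne j}\ip{a_i}{a_j}^2$.

\medskip\noindent\textbf{The matrix $A$ is RIP.}
Let $x\in\Sp_k^m$. Let $x'$ be its restriction to $\{j:a_j=b_j\}$, and let $x''=x-x'$. Expanding $\|Ax\|^2$ shows that it differs from $\|Bx'\|^2+\|x''\|^2$ by at most $\mu\|x\|_1^2\le\eps^2$. Hence
\[
(1-\eta-\eps^2)^2\le(1-\eta)^2-\eps^2\le\|Ax\|^2\le(1+\eta)^2+\eps^2\le(1+\eta+\eps^2)^2 .
\]

\medskip\noindent\textbf{The matrix $A$ is universal.}
The $d$ eigenvalues of $AA^\top$ add up to $m$, so $F+m=\tr\big((AA^\top)^2\big)\ge m^2/d\ge2m$. Thus some column $a_j$ has $\sum_{i\ne j}\ip{a_i}{a_j}^2\ge1$. If a unit vector $u$ had both $\|A^\top u\|_\infty\le\mu$ and $\|A^\top u\|<1$, then replacing $a_j$ by $u$ would keep $A$ admissible and decrease $F$. Therefore
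\[
\max\big\{\|A^\top u\|_\infty/\mu,\ \|A^\top u\|\big\}\ge1\qquad\text{for every unit vector }u .
\]
The left side equals $\max_{v\in D}\ip{u}{Av}$, where $D$ is the convex hull of the two balls $\{\|v\|_1\le1/\mu\}$ and $\{\|v\|\le1\}$. By the separating hyperplane theorem, $AD$ contains the unit ball of $\R^d$.

So each $y$ with $\|y\|\le2$ equals $Av$, where $v$ is a convex combination of vectors $v'$ and $v''$ with $\|v'\|_1\le2k/\eps^2$ and $\|v''\|\le2$. These have at most $2k/\eps^4$ and $4/\eps^4$ large coordinates respectively. A coordinate that is large in $v$ is large in $v'$ or in $v''$, so $v$ has at most $6k/\eps^4$ large coordinates. \qed

\begin{thebibliography}{BDDW08}

\bibitem[Ach03]{Ach}
D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. System Sci.}, 66(4):671--687, 2003.

\bibitem[AV06]{AV}
R.~I. Arriaga and S.~Vempala. An algorithmic theory of learning: Robust concepts and random projection. \emph{Machine Learning}, 63(2):161--182, 2006.

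\bibitem[BBG16]{BBG}
S.~Barman, A.~Bhattacharyya and S.~Ghoshal. Testing sparsity over known and unknown bases. arXiv:1608.01275. Conference version in \emph{Proc. ICML}, PMLR 80:491--500, 2018.

\bibitem[BBV06]{BBV}
M.-F. Balcan, A.~Blum and S.~Vempala. Kernels as features: On kernels, margins, and low-dimensional mappings. \emph{Machine Learning}, 65(1):79--94, 2006.

\bibitem[BDDW08]{BDDW}
R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.}, 28(3):253--263, 2008.

\bibitem[BF03]{BF}
J.~J. Benedetto and M.~Fickus. Finite normalized tight frames. \emph{Adv. Comput. Math.}, 18:357--385, 2003.

\bibitem[DLBB09]{DLBB}
M.~A. Davenport, J.~N. Laska, P.~T. Boufounos and R.~G. Baraniuk. A simple proof that random matrices are democratic. arXiv:0911.0736, 2009.

\bibitem[Hoe63]{Hoe}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

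\bibitem[LDB09]{LDB}
J.~N. Laska, M.~A. Davenport and R.~G. Baraniuk. Exact signal recovery from sparsely corrupted measurements through the pursuit of justice. In \emph{Proc. Asilomar Conference on Signals, Systems and Computers}, 2009.

\bibitem[Pis81]{Pis}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, 1981.

\bibitem[Ver12]{Ver}
R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012. arXiv:1011.3027.

\bibitem[VPL17]{VPL}
K.~Vu, P.-L. Poirion and L.~Liberti. Random projections for linear programming. arXiv:1706.02768, 2017.

\bibitem[Wel74]{Wel}
L.~R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inform. Theory}, 20(3):397--399, 1974.

\bibitem[Woj10]{Woj}
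P.~Wojtaszczyk. Stability and instance optimality for Gaussian measurements in compressed sensing. \emph{Found. Comput. Math.}, 10:1--13, 2010.

\end{thebibliography}

\appendix
\section{On the need for a bound on the dimension}\label{app:false}

This appendix is not used in the proofs above. It shows that the unknown design theorem of \cite{BBG} fails for unrestricted $d$, whatever its implied constants.

\begin{proposition}
Let $C>0$ and $\delta=1/3$, and fix $0<\eps<1/100$ with $C\eps^{1/4}<1/2$. Let $k$ be sufficiently large, $m=\lceil2\eps^{-8}\rceil k$ and $d=p=m^3$. Then no tester with $q\le C\eps^{-2}\log(p/\delta)$ queries has the completeness of Theorem \ref{thm:unknown} and also rejects, with probability at least $1-\delta$, every $Y$ that has no decomposition $A(X+Z)+W$ with $A\in\R^{d\times m}$ and all $\|w_i\|\le C\eps^{1/4}$.
\end{proposition}

\begin{proof}
Let $k\to\infty$, so that $q=O(\log k)$. We hide a few generic columns in a valid input. Let $A\in\R^{d\times m}$ have independent $N(0,1/d)$ entries. Let $Y$ have columns $Ax_i$, where the $x_i$ are independent uniform unit vectors supported on the first $k$ coordinates. Obtain $Y'$ by replacing each column, independently with probability $\theta=3/m^2$, by a fresh $N(0,I_d/d)$ vector.

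\medskip\noindent\emph{The tester must tell $Y$ from $Y'$.}
An $n\times t$ matrix $H$ with independent $N(0,1/n)$ entries satisfies
\begin{equation}\label{eq:gram}
\mathbb{E}\,\|H^\top H-I\|_F^2=t(t+1)/n .
\end{equation}
The expected number of replaced columns is $3m$. So with probability $1-o(1)$, the matrix $A$ is $(\eps,k)$-RIP, at least $2m$ columns are replaced, and the Gram matrix of the first $2m$ new columns has all eigenvalues at least $1/2$. The squared distances of these columns from any subspace of dimension at most $m$ add up to at least the sum of the $m$ smallest eigenvalues, hence to at least $m/2$. One of the columns is then at distance at least $1/2$, so $Y'$ has no decomposition. The acceptance probabilities on $Y$ and $Y'$ must therefore differ by at least $1/3-o(1)$.

\medskip\noindent\emph{The sketches have nearly the same law.}
Fix the query matrix $\Phi$. We may assume that its rows are orthonormal, since $\Phi Y$ can be computed from the sketch by any $q$ orthonormal rows whose span contains the rows of $\Phi$. The first $k$ columns of $\sqrt d\,\Phi A$ form a $q\times k$ standard gaussian matrix $G$. By \eqref{eq:gram}, $\Sigma=GG^\top/k$ satisfies $\|\Sigma-I\|\le k^{-1/3}$ with probability $1-o(1)$. Condition on such a $G$.

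The columns of $\sqrt d\,\Phi Y$ are now independent. By the formula for a marginal of the uniform measure on the sphere, each has density
\[
P(z)=\frac{\Gamma(k/2)}{(k\pi)^{q/2}\,\Gamma((k-q)/2)\sqrt{\det\Sigma}}\Big(1-\frac{z^\top\Sigma^{-1}z}{k}\Big)_+^{(k-q-2)/2}.
\]
The columns of $\sqrt d\,\Phi Y'$ are independent with density $(1-\theta)P+\theta Q$, where $Q$ is the standard gaussian density on $\R^q$. On the ball $\|z\|^2\le k^{1/4}$, Stirling's formula gives
\[
\ln\big(P(z)/Q(z)\big)=O\big(q^2/k+qk^{-1/3}+k^{-1/12}\big)=o(1).
\]
The mass of $Q$ outside this ball is at most $2^{q/2}e^{-k^{1/4}/4}=o(1/p)$. Replacing $Q$ by its conditioning $Q'$ on the ball thus changes the law of the sketch by $o(1)$ in total variation, and $Q'\le2P$ everywhere.

The likelihood ratio of one column is then $1+\theta(Q'/P-1)$, which has mean $1$ and variance at most $\theta^2$ under $P$. The likelihood ratio of all $p$ columns has variance at most $(1+\theta^2)^p-1\le e^{9/m}-1=o(1)$. Hence $\Phi Y$ and $\Phi Y'$ are at total variation distance $o(1)$, uniformly in $\Phi$. This contradicts the gap in acceptance probabilities.
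\end{proof}

\end{document}
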